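\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbb{M}}

\begin{document}
\begin{center}
	\Large
	\textbf{Long-time behavior of open systems with non-vacuum reservoirs: renormalized regression formula in all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotesize
A multi-level system coupled linearly to bosonic reservoirs in a stationary Gaussian state is studied without the rotating wave approximation. The reservoirs may be different and correlated, and the initial state may contain additional quanta entangled with the system. We prove that the reduced density matrix and the multi-time correlation functions obey a regression formula with a single finite-dimensional semigroup, renormalized operators and a renormalized initial state. If the correlations have a finite moment of order $s>0$, the error in the Bogolubov--van Hove scaling is $o(\lambda^{2s})$, and this exponent cannot be increased. The bound extends to arbitrarily long times when the Davies semigroup is relaxing. For exponentially decaying correlations the perturbation series converge and the error is exponentially small.
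\normalsize

\section*{Introduction}

In the Bogolubov--van Hove limit, where the coupling $\lambda$ tends to zero and times are of order $\lambda^{-2}$, an open system is Markovian in a strong sense. Its density matrix follows a semigroup \cite{davies}, and the same semigroup gives its multi-time correlation functions through the regression formula \cite{dumcke}. It is natural to ask how much of this picture survives in the corrections to the limit.

For vacuum reservoirs and the rotating wave approximation (RWA), Teretenkov found that it survives after a renormalization, for the density matrix and for certain dipole correlation functions \cite{ter21a,ter21b}. In \cite{ter24} he treated a non-factorized initial state with one quantum in identical uncorrelated reservoirs, and obtained the density matrix at a fixed rescaled time with error $o(\lambda^2)$. That paper indicates that higher orders should be accessible, proposes the study of different and correlated reservoirs, and leaves open whether a renormalized regression formula exists.

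Several results are known outside the RWA. Under analyticity assumptions, resonance theory describes the density matrix at all times \cite{merkli20}. For thermal reservoirs with power-law correlations, the Davies semigroup is accurate to $O(\lambda^{1/4})$ at all times, also for correlated initial states \cite{merkli22,merkli22b}. For Gaussian reservoirs and factorized initial states, Agerskov and Nathan \cite{agerskov} bound the residual term in time-local master equations of any order, allowing a time-dependent system Hamiltonian. For exponentially decaying correlations, their truncated asymptotic series leaves a residual of order $e^{-c/\lambda}$. For multi-time functions, a formal perturbation theory is given in \cite{szankowski}, and Bracht and Cygorek \cite{bracht} derive a factorization rule with the same structure as ours from the assumption that the memory time is finite.

In this work we prove the renormalized regression formula for any number of times, any linear coupling and any stationary Gaussian reservoirs whose correlations have a finite moment of positive order. The main result is Theorem 3. It gives as many orders as the moments allow, and it is uniform up to infinite times under the usual relaxation condition. Proposition 1 shows that its exponent is optimal. Theorem 2 gives convergent series and an error of order $e^{-c/\lambda^2}$ for exponentially decaying correlations. Corollary 1 answers the question of \cite{ter24} in its original setting.

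Some of our tools have close predecessors. The exact representation in Theorem 1 is a continuous version of the hierarchical equations of motion \cite{tanimura}. The invariant subspace in Lemma 2 is built by the Lyapunov--Perron method and corresponds to the Bogolubov ansatz used in \cite{trush21}. The expansion of long correlations around a relaxing dynamics in Lemma 5 is in the spirit of \cite{deroeck}. The proof rests on an $L^1$ norm in which the hierarchy is a bounded perturbation of a contraction semigroup, combined with a memory cutoff that loses no power of $\lambda$.

\section*{Multi-level system with Gaussian reservoirs}

We work in $\mathbb{C}^d\otimes\mathfrak{F}_b(\mathfrak{h})$, where $\mathfrak{F}_b(\mathfrak{h})$ is a bosonic Fock space with vacuum $|\Omega\rangle$. The Hamiltonian is
\begin{equation}\label{eq:ham}
	\hat H=\hat H_S\otimes I+I\otimes\hat H_B+\lambda\sum_{\alpha=1}^M S_\alpha\otimes B_\alpha,\qquad B_\alpha=a(h_\alpha)+a^\dagger(h_\alpha).
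\end{equation}
Here $\hat H_S$ and $S_\alpha$ are Hermitian, $S_\alpha$ have operator norm at most one, $h_\alpha\in\mathfrak h$, and $\hat H_B$ is the second quantization of a self-adjoint operator $\omega$. We take $0<\lambda\leqslant 1/2$ and write $\eps=\lambda^2$. With $B_\alpha(t)=e^{i\hat H_Bt}B_\alpha e^{-i\hat H_Bt}$, the reservoir correlation function is
\begin{equation*}
	C_{\alpha\beta}(t)=\langle\Omega|B_\alpha(t)B_\beta|\Omega\rangle=\langle h_\alpha,e^{-i\omega t}h_\beta\rangle .
\end{equation*}
Since $\omega$ need not be positive, every continuous positive definite matrix function has this form. Thus, as in the Araki--Woods representation \cite{araki}, $|\Omega\rangle$ stands for an arbitrary stationary Gaussian state with zero mean. This includes reservoirs at different temperatures and mutually correlated reservoirs.

The initial state $\rho(0)$ is any density matrix supported on vectors with at most $N_0$ quanta, for some fixed $N_0$. It may be entangled and non-Gaussian. The evolution $\mathcal U(t)\rho=e^{-i\hat Ht}\rho e^{i\hat Ht}$ is understood as the sum of its Dyson series.

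Let $\M$ be the space of $d\times d$ matrices with the trace norm. Superoperators on $\M$ carry the induced norm. Given superoperators $\A_j$ with $\|\A_j\|\leqslant1$ and time intervals $t_1,\ldots,t_m\geqslant0$, we study the matrix
\begin{equation*}
	F=\Tr_B\bigl(\mathcal U(t_m)\A_{m-1}\,\mathcal U(t_{m-1})\cdots\A_1\,\mathcal U(t_1)\rho(0)\bigr).
\end{equation*}
For $m=1$ it is the reduced density matrix $\rho_S(t_1)$. For $\A_jy=X_jyY_j$ and $\bar t_j=t_1+\dots+t_j$, the number $\Tr\A_mF$ is the correlation function $\langle Y_1(\bar t_1)\cdots Y_m(\bar t_m)X_m(\bar t_m)\cdots X_1(\bar t_1)\rangle$.

Introduce the superoperators $L_0y=-i[\hat H_S,y]$ and
\begin{equation*}
	D_\alpha y=-\frac i2[S_\alpha,y],\qquad Q_\alpha(u)y=-2i\sum_\beta\bigl(C_{\alpha\beta}(u)S_\beta y-\overline{C_{\alpha\beta}(u)}\,yS_\beta\bigr).
\end{equation*}
The maps $e^{L_0t}$ are isometries, $\|D_\alpha\|\leqslant1$ and $\Tr D_\alpha y=0$. Fix a majorant $q(u)\geqslant\sum_\alpha\|Q_\alpha(u)\|$, for instance $q=4\sum_{\alpha\beta}|C_{\alpha\beta}|$.

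A \emph{configuration} is a finite set $\xi=\{(\alpha_1,u_1),\ldots,(\alpha_j,u_j)\}$ with $0<u_1<\dots<u_j$. We put $|\xi|=u_j$ and $|\varnothing|=0$. The symbol $\int d\xi$ means summation over $j\geqslant0$ and over the indices, and integration over the ordered times. The initial state enters through
\begin{equation*}
	\chi(\xi)=\Tr_B\bigl({:}B_{\alpha_1}(u_1)\cdots B_{\alpha_j}(u_j){:}\,\rho(0)\bigr),\qquad x(\xi)=(2\lambda)^j\chi(\xi),
\end{equation*}
where the colons denote normal ordering. We have $\chi(\varnothing)=\rho_S(0)$, and $\chi(\xi)=0$ for $j>2N_0$. All decay assumptions will be stated in terms of the following measure on $[0,\infty)$:
\begin{equation*}
	\nu(E)=\int_E q(u)\,du+\int_{|\xi|\in E}\|\chi(\xi)\|\,d\xi .
\end{equation*}
We always assume that its total mass $\mu$ is finite. Note that $\mu\geqslant1$.

For example, let $\rho(0)$ be a finite mixture of finite linear combinations of vectors $\psi\otimes a^\dagger(f_1)\cdots a^\dagger(f_l)|\Omega\rangle$. Then $\chi$ is a finite sum of products of the functions $\langle h_\alpha,e^{-i\omega u}f_i\rangle$ and their conjugates. So $\nu$ has a finite moment of order $s$ if these functions and $C_{\alpha\beta}(u)$ are integrable with the weight $(1+u)^s$.

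\section*{Semigroup representation of solution}

Put $t=t_1+\dots+t_m$. A \emph{pair} is a triple $(\alpha,v,u)$ with $0<v<v+u<t$. Its ends are $v$ and $v+u$, and its length is $u$.

\medskip
\noindent\textbf{Lemma 1.}
{\itshape
Take a configuration $\xi$ with $|\xi|\leqslant t$ and a finite set of pairs. For each pair place $\eps Q_\alpha(u)$ at time $v$ and $D_\alpha$ at time $v+u$. For each $(\alpha,u)\in\xi$ place $D_\alpha$ at time $u$. Place $\A_j$ at time $\bar t_j$ for $j<m$. Apply all these superoperators to $x(\xi)$ in chronological order, with the free evolution generated by $L_0$ on the intervening parts of $[0,t]$. The sum and integral of the results over all $\xi$ and all sets of pairs converges absolutely and equals $F$.
}

\medskip
\noindent\textit{Proof.} On vectors with at most $l$ quanta, $B_\alpha(t)$ has norm at most $2\|h_\alpha\|\sqrt{l+1}$. Hence the term of order $k$ in the Dyson series is $O(c^k\sqrt{(N_0+k)!}/k!)$ in trace norm, and the partial trace can be taken term by term.

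A vertex at time $v$ multiplies by $-i\lambda S_\beta\otimes B_\beta(v)$ from the left or by $i\lambda S_\beta\otimes B_\beta(v)$ from the right. Under $\Tr_B$ the fields form a single product in front of $\rho(0)$: first the right fields in increasing order of time, then the left fields in decreasing order. Expand this product by Wick's theorem into contractions and a normally ordered remainder.

The contraction of $B_\alpha(v+u)$ with an earlier field $B_\beta(v)$ equals $C_{\alpha\beta}(u)$ if the earlier field is a left one, and $\overline{C_{\alpha\beta}(u)}$ if it is a right one. It does not depend on the side of the later field. The normally ordered remainder gives $\chi(\xi)$, which does not depend on the sides either. Summing over sides, we get $2\lambda D_\alpha$ at each uncontracted vertex and at the later vertex of each contraction, and $\frac\lambda2Q_\alpha(u)$ at the earlier one. This is the stated rule. The terms with $k$ pairs have total norm at most $\mu(\eps\mu t)^k/k!$, which justifies the rearrangement. \qed

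\medskip
For $\kappa\geqslant0$ let $\X_\kappa$ be the Banach space of $\M$-valued functions of a configuration with the norm
\begin{equation*}
	\|x\|_\kappa=\int e^{\kappa|\xi|}\|x(\xi)\|\,d\xi .
\end{equation*}
Superoperators act on $\X_\kappa$ pointwise. Let $Px=x(\varnothing)$, and let $\iota_0y$ be the function equal to $y$ at $\varnothing$ and to zero elsewhere. For $|\xi|\leqslant t$ put $E_t(\xi)=e^{L_0(t-u_j)}D_{\alpha_j}\cdots e^{L_0(u_2-u_1)}D_{\alpha_1}e^{L_0u_1}$, with $E_t(\varnothing)=e^{L_0t}$. Define
\begin{align*}
	(T_0(t)x)(\xi)&=\int_{|\xi'|\leqslant t}E_t(\xi')\,x\bigl(\xi'\cup(\xi+t)\bigr)\,d\xi',\\
	(Wx)(\xi)&=\sum_{(\alpha,u)\in\xi}Q_\alpha(u)\,x\bigl(\xi\setminus\{(\alpha,u)\}\bigr),
\end{align*}
where $\xi+t$ is obtained by adding $t$ to all times of $\xi$.

Thus $T_0$ moves all points towards the origin with unit speed. When a point with index $\alpha$ arrives there, it is removed and $D_\alpha$ is applied. This is a semigroup. It is contractive on $\X_\kappa$ because $\|E_t\|\leqslant1$, and strongly continuous because translations are continuous in $L^1$. The operator $W$ adds one point, and $e^{\kappa\max(u,|\xi|)}\leqslant e^{\kappa u}e^{\kappa|\xi|}$ gives
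\begin{equation*}
	\|W\|_\kappa\leqslant\int_0^\infty e^{\kappa u}q(u)\,du .
\end{equation*}
Let $A_0$ be the generator of $T_0$, and let $T(t)$ be the semigroup generated by $A_0+\eps W$. Then $\|T(t)\|_\kappa\leqslant e^{\eps\|W\|_\kappa t}$.

\medskip
\noindent\textbf{Theorem 1.}
{\itshape
For all $t_1,\ldots,t_m\geqslant 0$,
\begin{equation}\label{eq:exact}
	F=P\,T(t_m)\A_{m-1}T(t_{m-1})\cdots\A_1T(t_1)\,x .
\end{equation}
}
\noindent\textit{Proof.} Expand each $T(t_j)$ on $\X_0$ in its Dyson series in $\eps W$. A factor $\eps W$ at time $v$ applies $\eps Q_\alpha(u)$ and creates a point, which produces $D_\alpha$ at time $v+u$. A point $(\alpha,u)$ of the initial configuration produces $D_\alpha$ at time $u$. The map $P$ keeps exactly the terms in which all points have arrived by time $t$. This is the series of Lemma 1. \qed

\medskip
The right-hand side of \eqref{eq:exact} and the series of Lemma 1 are defined, and equal, for any integrable kernel $Q$ and any $x\in\X_0$, whether or not they come from a reservoir. We denote their common value by $F[Q,x]$.

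\section*{Long-time behavior for exponentially decaying correlations}

Define
\begin{equation*}
	\pi_0x=\int e^{-L_0|\xi|}E_{|\xi|}(\xi)\,x(\xi)\,d\xi,\qquad J=1-\iota_0\pi_0 .
\end{equation*}
The definitions give $\|\pi_0\|\leqslant1$, $\pi_0\iota_0=1$, $\pi_0T_0(t)=e^{L_0t}\pi_0$ and $T_0(t)\iota_0=\iota_0e^{L_0t}$. So $J$ is a projection of norm at most 2 which commutes with $T_0$, and $J=J(1-\iota_0P)$. For $\xi\neq\varnothing$ and $|\xi'|\leqslant t$ we have $|\xi'\cup(\xi+t)|=|\xi|+t$. Hence $\|(1-\iota_0P)T_0(t)\|_\kappa\leqslant e^{-\kappa t}$, and therefore
\begin{equation}\label{eq:gap}
	\|T_0(t)J\|_\kappa\leqslant2e^{-\kappa t}.
\end{equation}

\noindent\textbf{Lemma 2.}
{\itshape
Let $\kappa>0$, and let $Q$ be any kernel whose majorant satisfies $w\equiv\eps\int_0^\infty e^{\kappa u}q(u)du<\kappa/12$. Then there are maps $\iota:\M\to\X_\kappa$ and $\pi:\X_\kappa\to\M$ such that, with $L=L_0+\eps\pi_0W\iota$,
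\begin{equation}\label{eq:split}
	\|T(t)-\iota e^{Lt}\pi\|_\kappa\leqslant9e^{-\kappa t/2},\qquad t\geqslant0 .
\end{equation}
They satisfy $\|\iota-\iota_0\|\leqslant\frac25$, $\|\pi\|\leqslant3$, $\|\pi\iota_0-1\|\leqslant\frac15$, $\Tr Ly=0$ and $\Tr\pi x=\Tr Px$. They are analytic functions of $\eps Q$ and do not depend on the choice of an admissible $\kappa$.
}

\medskip
\noindent\textit{Proof.} On the ball $\|\iota-\iota_0\|\leqslant1$ consider the equation
\begin{equation}\label{eq:fixed}
	\iota=\iota_0+\eps\int_0^\infty T_0(v)JW\iota\,e^{-Lv}\,dv,\qquad L=L_0+\eps\pi_0W\iota .
\end{equation}
On this ball $\|L-L_0\|\leqslant2w$. So $\|e^{-Lv}\|\leqslant e^{2wv}$, and $e^{-Lv}$ has Lipschitz constant at most $wve^{2wv}$ as a function of $\iota$. By \eqref{eq:gap}, the last term of \eqref{eq:fixed} has norm at most $4w/(\kappa-2w)\leqslant\frac25$. Its Lipschitz constant is at most $2w/(\kappa-2w)+4w^2/(\kappa-2w)^2<\frac14$. Hence the iterations starting from $\iota_0$ converge to a solution, and $\pi_0\iota=1$.

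By \eqref{eq:fixed} and by Duhamel's formula, respectively,
\begin{align*}
	J\iota e^{Lt}&=\eps\int_{-\infty}^tT_0(t-v)JW\iota e^{Lv}dv=T_0(t)J\iota+\eps\int_0^tT_0(t-v)JW\iota e^{Lv}dv,\\
	\pi_0\iota e^{Lt}&=e^{L_0t}+\eps\int_0^te^{L_0(t-v)}\pi_0W\iota e^{Lv}dv .
\end{align*}
Add $\iota_0$ times the second line to the first. We see that $\iota e^{Lt}$ solves the same Volterra equation as $T(t)\iota$. Thus $T(t)\iota=\iota e^{Lt}$ and $(A_0+\eps W)\iota=\iota L$.

For any $x\in\X_\kappa$ write $T(t)x=\iota y(t)+z(t)$ with $y(t)=\pi_0T(t)x$. Then $\pi_0z(t)=0$ and $\|z(0)\|_\kappa\leqslant3\|x\|_\kappa$. For $x$ in the domain of $A_0$, differentiation gives
\begin{equation*}
	\dot y=Ly+\eps\pi_0Wz,\qquad \dot z=A_0z+\eps(1-\iota\pi_0)Wz .
\end{equation*}
The integral forms of these equations extend to all $x$ by density. Both $z(0)$ and the source in the second equation lie in the range of $J$, and the source has norm at most $3w\|z\|_\kappa$. So \eqref{eq:gap} and Gronwall's inequality yield
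\begin{equation*}
	\|z(t)\|_\kappa\leqslant2e^{-(\kappa-6w)t}\|z(0)\|_\kappa\leqslant2e^{-\kappa t/2}\|z(0)\|_\kappa .
\end{equation*}
Now define
\begin{equation}\label{eq:pi}
	\pi x=\pi_0x+\eps\int_0^\infty e^{-Lv}\pi_0Wz(v)\,dv .
\end{equation}
Since $\kappa/2-2w\geqslant4w$, we obtain
\begin{equation*}
	\|e^{Lt}\pi x-y(t)\|=\Bigl\|\eps\int_t^\infty e^{L(t-v)}\pi_0Wz(v)\,dv\Bigr\|\leqslant\frac12e^{-\kappa t/2}\|z(0)\|_\kappa .
\end{equation*}
With $\|\iota\|\leqslant2$ this proves \eqref{eq:split}, and at $t=0$ it gives $\|\pi\|\leqslant3$. For $x=\iota_0y$ we have $\|z(0)\|_\kappa\leqslant\frac25\|y\|$, whence $\|\pi\iota_0-1\|\leqslant\frac15$.

Since $\Tr D_\alpha y=0$, we have $\Tr\pi_0x=\Tr Px$. Together with $PW=0$, this gives both trace identities. Finally, the iterations of \eqref{eq:fixed} and the integrand in \eqref{eq:pi} are analytic in $\eps Q$, and the convergence is uniform. These formulas do not contain $\kappa$. \qed

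\medskip
We introduce the renormalized objects
\begin{equation*}
	R=P\iota,\qquad\A^r=\pi\A\iota,\qquad\rho^r=\pi x,
\end{equation*}
and the asymptotic expression
\begin{equation}\label{eq:regression}
	F_{\rm as}=R\,e^{Lt_m}\A^r_{m-1}e^{Lt_{m-1}}\cdots\A^r_1e^{Lt_1}\rho^r .
\end{equation}
All factors here act on $\M$, and the definitions of $L$, $R$, $\A^r$, $\rho^r$ involve neither $m$ nor the times. The map $R$ is invertible, since $\|R-1\|\leqslant\frac25$. If $L$, $\A^r$, $\rho^r$ are replaced by $RLR^{-1}$, $R\A^rR^{-1}$, $R\rho^r$, the first factor disappears and \eqref{eq:regression} takes exactly the form of the usual regression formula.

\medskip
\noindent\textbf{Theorem 2.}
{\itshape
Let $\int e^{\kappa u}\nu(du)<\infty$ and $12\lambda^2\int_0^\infty e^{\kappa u}q(u)du<\kappa$. Then $L$, $R$, $\A^r$ and $\rho^r$ are sums of convergent power series in $\lambda$, and for all $t_1,\ldots,t_m\geqslant0$
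\begin{equation*}
	\|F-F_{\rm as}\|\leqslant100^m\,\|x\|_\kappa\sum_{j=1}^me^{-\kappa t_j/2}.
\end{equation*}
}
\noindent\textit{Proof.} Convergence follows from the analyticity in Lemma 2, since $x$ is a polynomial in $\lambda$. By Theorem 1, $PT(t)\iota_0$ is the reduced dynamics for factorized initial states. It is a quantum channel and has norm one. Hence \eqref{eq:split} gives $\|Re^{Lt}\pi\iota_0\|\leqslant10$, and $\|e^{Lt}\|\leqslant\frac53\cdot10\cdot\frac54<21$. It follows that $\|\iota e^{Lt}\pi\|_\kappa<90$ and $\|T(t)\|_\kappa<100$. It remains to replace the factors $T(t_j)$ in \eqref{eq:exact} by $\iota e^{Lt_j}\pi$ one at a time, using \eqref{eq:split}. \qed

\medskip
No relaxation or non-degeneracy condition is needed here. For $m=1$ and a thermal reservoir, this statement is close to the resonance expansion in \cite{merkli20}.

\section*{Long-time behavior for correlations with power-law decay}

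From now on we assume only that
\begin{equation}\label{eq:moment}
	\mu_s\equiv\int(1+u)^s\,\nu(du)<\infty
\end{equation}
for a real $s>0$, and we put $n=\lfloor s\rfloor$. Let $Q^\tau$ and $x^\tau$ be obtained from $Q$ and $x$ by setting them to zero for $u>\tau$ and $|\xi|>\tau$, respectively. Objects built from $Q^\tau$ and $x^\tau$ carry the superscript $\tau$. In particular, $F^\tau=F[Q^\tau,x^\tau]$.

Let $\mu_*=48e\mu$. If $\tau\geqslant1$ and $2\mu_*\eps\tau\leqslant1$, Lemma 2 applies to $Q^\tau$ with $\kappa=1/\tau$. Let $f^\tau$ be any of the four quantities
\begin{equation*}
	\eps^{-1}(L^\tau-L_0)=\pi_0W^\tau\iota^\tau,\qquad P\iota^\tau,\qquad\pi^\tau\A\iota^\tau,\qquad\pi^\tau x^\tau,
\end{equation*}
where $\|\A\|\leqslant1$. Let $f^\tau=\sum_{k\geqslant0}\eps^kf_k^\tau$ be its Taylor series at fixed $x$.

\medskip
\noindent\textbf{Lemma 3.}
{\itshape
For $k\leqslant n$ the limits $f_k=\lim_{\tau\to\infty}f_k^\tau$ exist. Uniformly in $\eps\leqslant(2\mu_*\tau)^{-1}$,
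\begin{equation*}
	f^\tau=\sum_{k=0}^n\eps^kf_k+o(\tau^{-s}),\qquad\tau\to\infty .
\end{equation*}
}
\noindent\textit{Proof.} Let $1\leqslant\tau\leqslant\tau'\leqslant2\tau$. Consider the kernels supported in $[0,\tau']$ with the norm $\|Q\|=\sum_\alpha\int\|Q_\alpha(u)\|du$, and take $\kappa=1/\tau'$. By Lemma 2, the maps $\iota$, $\pi$ and $\pi\A\iota$ are analytic and bounded by 6 on the ball $\|\eps Q\|<(12e\tau')^{-1}$.

The coefficient of $\eps^k$ in each of these maps is a homogeneous polynomial of degree $k$ in $Q$. By Cauchy's estimate, it is bounded by $6(24e\mu\tau')^k$ for $\|Q\|\leqslant2\mu$. By Cauchy's estimate again, it has Lipschitz constant at most $6(24e\mu\tau')^k/\mu$ on the ball $\|Q\|\leqslant\mu$. This ball contains $Q^\tau$ and $Q^{\tau'}$, and their distance is at most $\nu((\tau,\tau'])$.

The remaining factors $W$ and $x$ have norm at most $e\mu$ for both cutoffs, and they change by at most $e\nu((\tau,\tau'])$. Since $\tau'\leqslant2u$ for $u\in(\tau,\tau']$, we get
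\begin{equation}\label{eq:shell}
	\|f_k^1\|\leqslant c\mu_*^k,\qquad\|f_k^{\tau'}-f_k^\tau\|\leqslant c\int_{(\tau,\tau']}(\mu_*u)^k\,\nu(du),
\end{equation}
where $c$ depends only on $\mu$. By adding consecutive intervals, the second bound extends to all $\tau'\geqslant\tau\geqslant1$. So the limits exist for $k\leqslant s$. From \eqref{eq:shell} and $\mu_*\eps\leqslant(2\tau)^{-1}$ we obtain
\begin{align*}
	\Bigl\|f^\tau-\sum_{k\leqslant n}\eps^kf_k\Bigr\|
	&\leqslant c\sum_{k\leqslant n}\int_{u>\tau}\Bigl(\frac u{2\tau}\Bigr)^k\nu(du)\\
	&\quad+c\sum_{k>n}\Bigl(\frac1{(2\tau)^k}+\int_{u\leqslant\tau}\Bigl(\frac u{2\tau}\Bigr)^k\nu(du)\Bigr)\\
	&\leqslant\frac{2c}{\tau^s}\int u^s\min\bigl\{1,(u/\tau)^{n+1-s}\bigr\}\,\nu(du)+\frac c{\tau^{n+1}} .
\end{align*}
As $n+1>s$, this is $o(\tau^{-s})$ by dominated convergence. \qed

\medskip
The polynomials $\sum_{k\leqslant n}\eps^kf_k$ contain no cutoff. The first of them defines the generator
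\begin{equation*}
	L^{(n)}=L_0+\lambda^2L_1+\dots+\lambda^{2n+2}L_{n+1},\qquad\Tr L^{(n)}y=0 .
\end{equation*}
The other three define $R$, $\A^r$ and $\rho^r$ to order $n$. We write $F^{(n)}_{\rm as}$ for expression \eqref{eq:regression} built from these four objects.

The Davies generator is $L_{\rm D}=\sum\Pi L_1\Pi$, where the sum runs over the spectral projections $\Pi$ of $L_0$. We call it \emph{relaxing} if $e^{L_{\rm D}t}y\to0$ as $t\to\infty$ for all traceless $y$. The next two lemmas are needed only for times much longer than $\lambda^{-2}$.

\medskip
\noindent\textbf{Lemma 4.}
{\itshape
Let $L_{\rm D}$ be relaxing. There are $c_1,\gamma,\delta>0$ with the following property. If $L=L_0+\eps\ell$, where $\eps\leqslant\delta$, $\|\ell-L_1\|\leqslant\delta$ and $\Tr\ell y=0$ for all $y$, then for all $t\geqslant0$
\begin{equation*}
	\|e^{Lt}\|\leqslant c_1,\qquad\|e^{Lt}y\|\leqslant c_1e^{-\gamma\eps t}\|y\|\quad\text{if }\Tr y=0 .
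\end{equation*}
}
\noindent\textit{Proof.} Choose $\theta>0$ such that $e^{L_{\rm D}\theta}$ has norm at most $\frac14$ on traceless matrices. Since $L_0$ is diagonalizable, $L_1-L_{\rm D}=[Y,L_0]$ for some superoperator $Y$. Then
\begin{equation*}
	(1+\eps Y)^{-1}L(1+\eps Y)=L_0+\eps L_{\rm D}+O(\eps\delta).
\end{equation*}
As $L_{\rm D}$ commutes with $L_0$, we get $\Phi\equiv e^{L\theta/\eps}=e^{L_0\theta/\eps}e^{L_{\rm D}\theta}+O(\delta)$. The map $\Phi$ preserves the trace, and for small $\delta$ it has norm at most $\frac12$ on traceless matrices. Its powers are bounded on all of $\M$, because $\Phi^ky=y+\sum_{j<k}\Phi^j(\Phi y-y)$. Finally, $\|e^{Lt}\|\leqslant e^{\theta\|\ell\|}$ for $t\leqslant\theta/\eps$. The claim follows with $\gamma=\theta^{-1}\ln2$. \qed

\medskip
\noindent\textbf{Lemma 5.}
{\itshape
Suppose that for some $\kappa\geqslant 0$, all $\alpha$ and all $t\geqslant0$
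\begin{equation}\label{eq:mixing}
	\|T^\tau(t)\|_\kappa\leqslant c_2,\qquad\|T^\tau(t)D_\alpha\|_\kappa\leqslant c_2e^{-\gamma\eps t},
\end{equation}
and that $\zeta\equiv c_2^2\gamma^{-1}\nu((\tau,\infty))\leqslant\frac14$. Then $\|F-F^\tau\|\leqslant c\,\nu((\tau,\infty))$ for all $t_1,\ldots,t_m\geqslant0$, where $c$ depends only on $c_2$, $\gamma$, $m$, $N_0$ and $\mu$.
}

\medskip
\noindent\textit{Proof.} Fix $\xi$ in the series of Lemma 1. Call the times of $\xi$ and the times $\bar t_1,\ldots,\bar t_m$ \emph{fixed}. Their number is $l\leqslant m+2N_0$. Call a pair \emph{long} if its length exceeds $\tau$.

Choose $k$ long pairs $(\alpha_i,v_i,u_i)$ and sum over all sets of short pairs. By Theorem 1 for the kernel $Q^\tau$, with the ends of the long pairs and the points of $\xi$ treated as additional insertions, the result is a product with $l+2k$ propagators $T^\tau$. Call the fixed times and the ends of the long pairs \emph{marked}. Let $\Delta_i$ be the distance from $v_i+u_i$ to the next marked time on its right. The propagator over this distance directly follows $D_{\alpha_i}$. So \eqref{eq:mixing} bounds the product by
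\begin{equation}\label{eq:weight}
	c_2^l\,\|x(\xi)\|\prod_{i=1}^kc_2^2\,\eps\,\|Q_{\alpha_i}(u_i)\|\,e^{-\gamma\eps\Delta_i}.
\end{equation}

Attach the $i$th long pair to the marked time $v_i+u_i+\Delta_i$. At most one pair is attached to each marked time. If a pair is attached to an end of another pair, the right end of the latter is later, so there are no cycles. Each fixed time therefore carries a possibly empty binary tree. Its nodes are long pairs, and the two possible children of a node correspond to the two ends of the pair.

Given these $l$ trees, the variables $(\alpha_i,u_i,\Delta_i)$ determine all the pairs. The change of variables from $v_i$ to $\Delta_i$ is triangular with Jacobian of modulus one. Drop all restrictions except $u_i>\tau$ and $\Delta_i>0$. Then summation and integration of each factor of the product in \eqref{eq:weight} gives at most $\zeta$.

The generating function of binary trees satisfies $\mathcal B=1+\zeta\mathcal B^2$. For $\zeta\leqslant\frac14$ it is at most 2, and hence at most $1+4\zeta$. Summing over $k\geqslant1$ and integrating over $\xi$, we obtain
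\begin{equation*}
	\|F[Q,x]-F[Q^\tau,x]\|\leqslant\mu\,c_2^{m+2N_0}\bigl((1+4\zeta)^{m+2N_0}-1\bigr).
\end{equation*}
Bound \eqref{eq:weight} with $k=0$ gives $\|F[Q^\tau,x-x^\tau]\|\leqslant c_2^{m+2N_0}\nu((\tau,\infty))$. The lemma follows from these two estimates. \qed

\medskip
\noindent\textbf{Theorem 3.}
{\itshape
Let \eqref{eq:moment} hold, $n=\lfloor s\rfloor$, and let $m$ be fixed. Put $t_*=\min\{t_1,\ldots,t_m,\lambda^{-2}\}$. Then
\begin{equation}\label{eq:main}
	F=F^{(n)}_{\rm as}+o(t_*^{-s}),\qquad t_*\to\infty,
\end{equation}
uniformly in $\lambda$, $t_j$ and $\A_j$, in each of the following cases:

{\upshape(a)} all $t_j\leqslant\theta\lambda^{-2}$, where $\theta$ is an arbitrary fixed number;

{\upshape(b)} $L_{\rm D}$ is relaxing, and there is no upper bound on the $t_j$.

\noindent In particular, if the rescaled intervals $\lambda^2t_j$ are bounded away from zero, the error is $o(\lambda^{2s})$ as $\lambda\to+0$.
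}

\medskip
\noindent\textit{Proof.} Choose
\begin{equation*}
	\tau=\frac{t_*}{2\mu_*},\qquad\kappa=\frac{s\ln(1+\tau)}\tau .
\end{equation*}
Then $2\mu_*\eps\tau\leqslant1$, so Lemma 3 applies, and $t_j\geqslant4\tau$. By concavity of the logarithm, $e^{\kappa u}\leqslant(1+u)^s$ on $[0,\tau]$. Hence $\int_0^\tau e^{\kappa u}q(u)du$ and $\|x^\tau\|_\kappa$ are at most $\mu_s$. Moreover, $\kappa/\eps\geqslant2\mu_*s\ln(1+\tau)\to\infty$. So for large $t_*$ Lemma 2 applies to $Q^\tau$ with this $\kappa$ too, and it gives the same $\iota^\tau$, $\pi^\tau$ and $L^\tau$ as in Lemma 3. From Lemmas 2 and 3 and from \eqref{eq:moment} we have
\begin{gather}
	\|T^\tau(t_j)-\iota^\tau e^{L^\tau t_j}\pi^\tau\|_\kappa\leqslant9(1+\tau)^{-2s},\label{eq:transient}\\
	\|L^\tau-L^{(n)}\|=\eps\,o(\tau^{-s}),\qquad\nu((\tau,\infty))=o(\tau^{-s}).\label{eq:small}
\end{gather}
We show that each of the replacements $F\to F^\tau\to F^\tau_{\rm as}\to F^{(n)}_{\rm as}$ costs $o(\tau^{-s})$.

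(a) For $t\leqslant\theta/\eps$ we have $\|T(t)\|_0,\|T^\tau(t)\|_0\leqslant e^{\mu\theta}$ and $\|T^\tau(t)\|_\kappa\leqslant e^{\mu_s\theta}$. The maps $e^{L^\tau t}$ and $e^{L^{(n)}t}$ are bounded too, since both generators are $L_0+O(\eps)$. Thus the factors in each product may be replaced one at a time. Duhamel's formula gives
\begin{equation*}
	\|T(t)-T^\tau(t)\|_0\leqslant\theta e^{\mu\theta}\nu((\tau,\infty)),
\end{equation*}
and $\|x-x^\tau\|_0\leqslant\nu((\tau,\infty))$. This settles the first replacement (compare the finite-time stability bounds in \cite{liu}). The second follows from \eqref{eq:transient}. For the third, Duhamel's formula and \eqref{eq:small} give $\|e^{L^\tau t}-e^{L^{(n)}t}\|=o(\tau^{-s})$, and Lemma 3 controls the other factors.

(b) By Lemma 3, both $L^\tau$ and $L^{(n)}$ satisfy the conditions of Lemma 4 for large $t_*$. For any $x'\in\X_\kappa$ we have $\Tr\pi^\tau D_\alpha x'=\Tr D_\alpha Px'=0$. Since also $\kappa/2\geqslant\gamma\eps$ for large $t_*$, estimate \eqref{eq:split} and Lemma 4 give \eqref{eq:mixing} with $c_2=6c_1+9$. The first replacement is now controlled by Lemma 5 and \eqref{eq:small}. The second is controlled by \eqref{eq:transient}, since all propagators are uniformly bounded. For the third, note that the values of $L^\tau-L^{(n)}$ are traceless. Therefore
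\begin{align*}
	\|e^{L^\tau t}-e^{L^{(n)}t}\|&\leqslant\int_0^t\bigl\|e^{L^\tau(t-v)}(L^\tau-L^{(n)})e^{L^{(n)}v}\bigr\|\,dv\\
	&\leqslant\frac{c_1^2}{\gamma\eps}\|L^\tau-L^{(n)}\|=o(\tau^{-s})
\end{align*}
for all $t\geqslant0$, and Lemma 3 again controls the other factors. \qed

\medskip
If all moments are finite, \eqref{eq:main} holds for every $s$. At the other end, the theorem covers correlations decaying like $u^{-2}$, with any $s<1$. In case (a) the estimates do not involve $\hat H_S$, so they remain valid for nearly degenerate levels.

The role of the first infinite moment was observed for the two-level RWA model in \cite{ter21a}, and obstructions to Markovian embedding in pure decoherence were studied in \cite{trush23}. The following quantitative form of these observations shows that the exponent in Theorem 3 cannot be increased under assumption \eqref{eq:moment}, even by using a semigroup of larger dimension.

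\medskip
\noindent\textbf{Proposition 1.}
{\itshape
Let $d=2$, $\hat H_S=0$, $M=1$, $S_1=\sigma_z$ and $C(t)=(1+|t|)^{-1-s_0}$, where $s_0>0$, $s_0\neq1$. Let $\rho(0)=\rho_S(0)\otimes|\Omega\rangle\langle\Omega|$ with $(\rho_S(0))_{01}=\frac12$. Then \eqref{eq:moment} holds for all $s<s_0$. For any $d'\in\mathbb N$ and $0<\theta_-<\theta_+$ there is $c>0$ such that, for all small $\lambda$,
\begin{equation*}
	\sup_{\theta_-\leqslant\theta\leqslant\theta_+}\bigl|(\rho_S(\lambda^{-2}\theta))_{01}-\langle\phi,e^{\Lambda\theta}\phi'\rangle\bigr|\geqslant c\lambda^{2s_0}
\end{equation*}
for every $d'\times d'$ matrix $\Lambda$ and all $\phi,\phi'\in\mathbb C^{d'}$.
}

\medskip
\noindent\textit{Proof.} The function $C$ is positive definite, being a mixture of the functions $e^{-z|t|}$. On $|0\rangle\langle1|$ the superoperators $D_1$ and $Q_1(u)$ act as scalars with product $-4C(u)$. So the series of Lemma 1 sums to $\frac12\exp(-4\eps\int_0^t(t-u)C(u)du)$. With $c_0=4/(s_0(s_0-1))$ this gives
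\begin{equation*}
	(\rho_S(\theta/\eps))_{01}=\tfrac12e^{c_0\eps}e^{-4\theta/s_0}\bigl(1-c_0\eps^{s_0}\theta^{1-s_0}+o(\eps^{s_0})\bigr).
\end{equation*}

Suppose that the error is $o(\eps^{s_0})$ along some sequence $\eps\to0$. Take $d'+3$ distinct points $\theta_i\in[\theta_-/2,\theta_+/2]$. The matrix $\langle\phi,e^{\Lambda(\theta_i+\theta_j)}\phi'\rangle$ has rank at most $d'$. Multiply its entries by $2e^{-c_0\eps}e^{4(\theta_i+\theta_j)/s_0}$, subtract one from each, and divide by $-c_0\eps^{s_0}$. The resulting matrices have rank at most $d'+1$ and converge to the matrix $(\theta_i+\theta_j)^{1-s_0}$, which therefore has rank at most $d'+1$ as well.

However, for a nonzero real vector $(a_i)$ with $\sum_ia_i=0$,
\begin{equation*}
	\sum_{i,j}a_ia_j(\theta_i+\theta_j)^{1-s_0}=\frac1{\Gamma(s_0-1)}\int_0^\infty z^{s_0-2}\Bigl(\sum_ia_ie^{-z\theta_i}\Bigr)^2dz\neq0 .
\end{equation*}
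For $s_0>1$ this is the Gamma integral, and both sides are analytic for $\operatorname{Re}s_0>0$. So the matrix is definite on a subspace of dimension $d'+2$, a contradiction. \qed

\section*{First correction and the model with RWA}

Let $s\geqslant1$, and write $X^{[u]}=e^{-L_0u}Xe^{L_0u}$ for a superoperator $X$. One iteration of \eqref{eq:fixed} shows that the coefficient of $\eps$ in $\iota$ is $JZ$. Here $Zy$ is supported on one-point configurations and equals $\int_0^\infty Q_\alpha(u+v)^{[-v]}y\,dv$ at $\{(\alpha,u)\}$. By \eqref{eq:pi}, the coefficient of $\eps$ in $\pi$ vanishes on the range of $\iota_0$. Put
\begin{equation*}
	\mathcal M(\A)=\pi_0\A Z=\sum_\alpha\int_0^\infty\!\!\int_0^\infty D_\alpha^{[u]}\,\A\,Q_\alpha(u+v)^{[-v]}\,du\,dv .
\end{equation*}
Then the ingredients of $F^{(1)}_{\rm as}$ are
\begin{gather*}
	L_1=\sum_\alpha\int_0^\infty D_\alpha^{[u]}Q_\alpha(u)\,du,\qquad L_2=\pi_0WZ-L_1\mathcal M(1),\\
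	R=1-\lambda^2\mathcal M(1),\qquad\A^r=\A+\lambda^2\bigl(\mathcal M(\A)-\A\mathcal M(1)\bigr),
\end{gather*}
and $\rho^r=\pi_0x+O(\lambda^3)$. The term $\mathcal M(\A)$ accounts for a reservoir correlation that begins before $\A$ is applied and ends after it.

Now consider the model of \cite{ter24}. There $d=N+1$, $\hat H_S=0\oplus H_S$, and the interaction is $\sum_j(|j\rangle\langle0|\otimes b_j+|0\rangle\langle j|\otimes b_j^\dagger)$, where $\langle\Omega|b_j(t)b_{j'}^\dagger|\Omega\rangle=\delta_{jj'}G(t)$. It has the form \eqref{eq:ham}: the operators $|j\rangle\langle0|+|0\rangle\langle j|$ and $i(|j\rangle\langle0|-|0\rangle\langle j|)$ are coupled to $(b_j+b_j^\dagger)/2$ and $(b_j-b_j^\dagger)/(2i)$, respectively. Let $\tilde G$ be the Laplace transform of $G$. The Davies semigroup multiplies the excited amplitudes by $e^{-\tilde G(-iH_S)t}$, so it is relaxing when $\operatorname{Re}\tilde G(-iH_S)>0$.

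As a check, take $y=|\psi\rangle\langle0|$ with $\psi\in\mathbb C^N$. The kernel $Q_\alpha$ maps $y$ to a multiple of $|0\rangle\langle0|$, which it annihilates, so $WZy=0$. On this block the formulas above become
\begin{equation*}
	L_1=-\tilde G(-iH_S),\quad L_2=\tilde G(-iH_S)\tilde G'(-iH_S),\quad R=1-\lambda^2\tilde G'(-iH_S),
\end{equation*}
in agreement with the matrices $L$ and $r$ in Theorem 2 of \cite{ter24}.

The initial state in \cite{ter24} is $p\,\sigma\otimes|\Omega\rangle\langle\Omega|+(1-p)|0\rangle\langle0|\otimes\varrho$, where $\varrho$ is a one-particle state. In this case $\chi(\varnothing)=p\sigma+(1-p)|0\rangle\langle0|$, and otherwise $\chi$ is supported on two-point configurations. There it is linear in the entries of $K(u,u')$ and their conjugates, where $K_{jj'}(u,u')=\Tr(\varrho\,b_{j'}^\dagger(u')b_j(u))$. Theorem 3 applies directly when $(1+u)^s|G(u)|$ and $(1+u+u')^s\|K(u,u')\|$ are integrable.

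Theorem 2 of \cite{ter24} concerns a kernel $\varrho$ which is diagonal in momentum, so that $K(u,u')=K(u-u')I$. Such a kernel is not of trace class and its $\chi$ is not integrable. The series of Lemma 1 still defines $F$, since it involves only $|\xi|\leqslant t$. For $m=1$ it is the Schr\"odinger-picture form of the integral representation in Theorem 1 of \cite{ter24}, where the double integral should be taken with a plus sign, as positivity requires. In this diagonal case
\begin{equation*}
	\chi(\{(\beta,v),(\alpha,v+u)\})=(1-p)\,C'_{\alpha\beta}(u)\,|0\rangle\langle0|,
\end{equation*}
with $C'_{\alpha\beta}(u)$ linear in $K(u)$ and $\overline{K(u)}$. Put $Q'_\alpha(u)=4\sum_\beta C'_{\alpha\beta}(u)D_\beta$.

\medskip
\noindent\textbf{Corollary 1.}
{\itshape
In the diagonal case let $\operatorname{Re}\tilde G(-iH_S)>0$ and $\int_0^\infty(1+u)^s(|G(u)|+|K(u)|)du<\infty$. Then for every fixed $m$, with no upper bound on the $t_j$,
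\begin{align*}
	F={}&F^{(n)}_{\rm as}[Q,\iota_0\chi(\varnothing)]\\
	&+(1-p)\frac{\partial}{\partial\eta}F^{(n)}_{\rm as}\bigl[Q+\eta Q',\iota_0|0\rangle\langle0|\bigr]\Big|_{\eta=0}+o(t_*^{-s}).
\end{align*}
}
\noindent\textit{Proof.} In Lemma 1, the two-point configuration contributes $1-p$ times the contribution of exactly one pair with kernel $Q'$, for the initial matrix $|0\rangle\langle0|$. So the stated formula holds exactly with $F[\cdot,\cdot]$ in place of $F^{(n)}_{\rm as}[\cdot,\cdot]$.

The proof of Theorem 3 does not use positive definiteness of $C$. Its estimates depend on the kernel only through a majorant and through Lemma 4, which allows small perturbations of $L_1$. Hence \eqref{eq:main} holds for $Q+\eta Q'$ uniformly in a small complex disc $|\eta|\leqslant\eta_0$. Both $F$ and $F^{(n)}_{\rm as}$ are analytic in $\eta$, so Cauchy's estimate gives the same error bound for the derivative. \qed

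\medskip
This is again a regression formula, now on $\M\oplus\M$. Indeed, replace each of the order-$n$ maps $X=L,R,\A^r,\pi\iota_0$ by $\left(\begin{smallmatrix}X&\partial_\eta X\\0&X\end{smallmatrix}\right)$ at $\eta=0$. Apply the resulting product to $(\chi(\varnothing),(1-p)|0\rangle\langle0|)$ and take the first component. The Schwartz condition on the spectral density in \cite{ter24} makes all moments of $K$ finite. The accuracy $o(\lambda^2)$ obtained there corresponds to $s=1$, $m=1$ and a fixed rescaled time.

\section*{Conclusions}

We have shown that the renormalized regression formula asked for in \cite{ter24} exists, and that it requires neither the RWA nor identical uncorrelated reservoirs. One generator serves the density matrix and all the correlation functions considered here. The initial correlations affect only $\rho^r$, and the memory across each system operator affects only $\A^r$. A finite moment of order $s$ gives the error $o(\lambda^{2s})$, with an optimal exponent, and exponential decay gives convergent series.

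The generator preserves the trace, but we do not claim that it has the Gorini--Kossakowski--Sudarshan--Lindblad form. It would be useful to know when the freedom of similarity transformations in \eqref{eq:regression} can bring it to that form. Other questions not treated here are time-dependent Hamiltonians, non-Gaussian stationary states, and times much longer than $\lambda^{-2}$ for power-law correlations without the relaxation condition.

\end{document}
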